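# Minimax Nonparanormal Information Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how accurately the mutual information of a $D$-dimensional nonparanormal (Gaussian copula) distribution can be estimated from $n$ samples. When the latent correlation matrix $\Sigma$ has eigenvalues bounded away from zero, Singh and Póczos (2017) bounded the mean squared error by $O(D^2/n)$ and asked whether the quadratic dependence on $D$ is necessary. We construct a rank-based estimator with error of order $\|\Sigma-I_D\|_F^2/n+D^2/n^2$, for $D$ up to any fixed fraction of $n$. Its error is $1+o(1)$ times that of the best unbiased estimator that observes the latent Gaussian data. We also prove matching lower bounds. For spectra in $[z,K]$, the minimax error is asymptotic to $(K-1)(1-z)D/(2n)$ when $1\ll D\ll n$, and consistent estimation is possible exactly when $D/n\to0$. With no upper bound on the spectrum, the rate $D^2/n$ is optimal.

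## 1 Introduction

This paper concerns estimation of the mutual information $I$ among the coordinates of a random vector in $\mathbb R^D$ from $n$ i.i.d. samples. Such estimates are used in feature selection, graphical modeling and the analysis of neural data. Fully nonparametric estimation needs a sample size exponential in $D$ (Birgé and Massart, 1995), so in high dimensions two more structured settings are of interest:

1. **Gaussian Setting:** If the data are Gaussian with correlation matrix $\Sigma$, the log-determinant of the sample correlation matrix gives an unbiased estimator. Its variance has order $\|\Sigma-I_D\|_F^2/n+D^2/n^2$ when $D/n$ is bounded away from $1$ (Zhao, 2026a).

2. **Nonparanormal Setting:** Here the data are Gaussian only after an unknown monotone transformation of each coordinate. Singh and Póczos (2017, Theorem 8) bounded the mean squared error (MSE) of an estimator based on Spearman's $\rho$ by
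$$
C\left(\frac{D^2}{z^2n}+\log^2\frac{|\Sigma_z|}{|\Sigma|}\right),\tag{1}
$$
where $z$ is a regularization parameter and $\Sigma_z$ is $\Sigma$ with all eigenvalues below $z$ raised to $z$.

For well-conditioned $\Sigma$, the first result needs $n\gg D$ samples, while the second needs $n\gg D^2$. The **main goal of this paper** is to close this gap. We show that, to first order, not knowing the marginals costs nothing, even when $D$ is proportional to $n$.

**Paper Organization:** Section 2 states the problem and Section 3 reviews earlier work. Section 4 defines the estimators. Sections 5 and 6 give upper and lower bounds, Section 7 treats entropy, and Section 8 lists what remains open. Proofs are in the Appendix.

## 2 Problem statement and notation

The mutual information, or total correlation, of $X=(X_1,\dots,X_D)$ is the Kullback–Leibler divergence $I$ of its law from the product of its marginals. When the entropies are finite, $I=\sum_jH(X_j)-H(X)$.

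**Definition 1 (Nonparanormal distribution).** We write $X\sim\mathcal{NPN}(\Sigma;f)$ if $(f_1(X_1),\dots,f_D(X_D))\sim\mathcal N(0,\Sigma)$, where the $f_j$ are diffeomorphisms and $\Sigma$ is a positive definite correlation matrix.

In this model $I=-\frac12\log|\Sigma|$. We take each $f_j$ to be increasing, since changing signs does not affect the spectrum of $\Sigma$.

**Formal Problem Statement:** *Estimate $I$ in mean square from $n$ i.i.d. draws from $\mathcal{NPN}(\Sigma;f)$, knowing neither $\Sigma$ nor $f$.*

**Other notation:** $|A|$ is the determinant, $\|\cdot\|$ is the Euclidean or spectral norm, and $\|\cdot\|_F$ is the Frobenius norm. A symmetric matrix $A$ has eigenvalues $\lambda_1(A)\ge\dots\ge\lambda_D(A)$. The matrix $A_t$ is obtained by replacing each $\lambda_j$ by $\max\{\lambda_j,t\}$; it is the Frobenius projection of $A$ onto $\{B\succeq tI_D\}$. We write $h[A]$ for a function $h$ applied entrywise. Put
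$$
m=n-1,\qquad L=\log\log n,\qquad s=\|\Sigma-I_D\|_F^2,\qquad \delta_z=\log\frac{|\Sigma_z|}{|\Sigma|}.
$$

Unless stated otherwise, **$\gamma\in(0,1)$ is fixed, $2\le D\le\gamma n$, and $n\ge n_0(\gamma)$**. Constants $c,C>0$ depend only on $\gamma$. The benchmark for our results is
$$
\sigma^2:=\frac1{2n}\Big(s+\sum_{j=2}^D\frac{j-1}{n-j}\Big)\asymp\frac sn+\frac{D^2}{n^2}.\tag{2}
$$

## 3 Related Work and Our Contributions

### 3.1 The Nonparanormal

Liu, Lafferty and Wasserman (2009) developed the nonparanormal model for high-dimensional graph estimation. For fixed $D$, normal scores correlations are efficient and Gaussian marginals with unknown variances are least favorable (Klaassen and Wellner, 1997; Hoff, Niu and Wellner, 2014). Our results extend this picture, for the functional $I$, to growing $D$.

For $D$ proportional to $n$, Bao et al. (2015) proved a central limit theorem for spectral statistics of Spearman's matrix under independence. Karamikabir and Arashi (2026) study the limiting spectrum of the normal scores matrix under dependence. A limiting spectrum determines a log-determinant at best up to $o(D)$, whereas we need accuracy $o(1)$.

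### 3.2 Information Estimation

Ince et al. (2017) proposed applying Gaussian information estimators to normal scores. De Keyser and Gijbels (2023) studied the asymptotics of such plug-in estimators for fixed $D$. We know of no earlier improvement on the dimension dependence in (1).

For Gaussian data, Cai, Liang and Zhou (2015) found the optimal rate $D/n$ for entropy. Their lower bound uses diagonal covariance matrices, for which $I=0$, so it is not itself a lower bound for mutual information. The log-determinant of the sample *correlation* matrix was analyzed by Jiang (2019), Rowe and Day (2019), Parolya, Heiny and Kurowicka (2024), and, for arbitrary $\Sigma$, by Zhao (2026a,b). Applying these results in our model would require observing the latent variables.

The **main contributions** of this paper are:

1. We replace the term $D^2/(z^2n)$ in (1) by $s/n+D^2L^2/(z^2n^2)$, for every $\Sigma$ (Theorem 4).
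2. We give a correction for the bias caused by ranking. For fixed $z\le\lambda_D(\Sigma)$, the corrected estimator has MSE $(1+o(1))\sigma^2$, with no logarithmic loss and no condition on $\lambda_1(\Sigma)$ (Theorem 5).
3. We find the minimax rate as a function of $n$, $D$ and $s$ (Theorem 7), and the exact minimax constant for bounded spectra (Theorem 8). This answers the question of Singh and Póczos about the optimal dependence on $D$.

## 4 Nonparanormal Information Estimators

### 4.1 A Gaussian oracle

Let $Z\in\mathbb R^{n\times D}$ be the unobserved matrix $Z_{ij}=f_j(X_{ij})$. Center its columns and scale them to unit length, obtaining $U=(U_1,\dots,U_D)$. Each $U_j$ lies on the unit sphere $\mathbb S$ of the $m$-dimensional space $\mathcal H=\mathbf 1^\perp\subset\mathbb R^n$. The latent sample correlation matrix is $S=U^TU$. With $\psi$ the digamma function, define
$$
\tilde I:=-\tfrac12(\log|S|-b),\qquad b:=\sum_{j=2}^D\Big[\psi\Big(\frac{n-j}2\Big)-\psi\Big(\frac m2\Big)\Big].
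$$

**Lemma 2 (Zhao, 2026a).** *For every $\Sigma$, $\mathbb E\tilde I=I$ and $\operatorname{Var}\tilde I=(1+O(1/n))\sigma^2$, uniformly in $\Sigma$. If $D\to\infty$, then $(\tilde I-I)/\sigma\Rightarrow\mathcal N(0,1)$ along any sequence of $\Sigma$.*

This is Theorem 3.1, Proposition 3.2 and Lemma 5.1 of that paper. There the variance statement reads
$$
0\le\operatorname{Var}\log|S|-\sum_{j=2}^D\Big[\psi'\Big(\frac{n-j}2\Big)-\psi'\Big(\frac m2\Big)\Big]-\frac{2s}m\le\frac{4s}{m^2},
$$
and our form follows from $-\psi''(x)=x^{-2}(1+O(1/x))$. By the Lehmann–Scheffé theorem, $\tilde I$ has minimum variance among unbiased estimators in the Gaussian model with unknown mean and covariance.

### 4.2 Estimating $\Sigma$ by Gaussianization

Let $a_i=\Phi^{-1}(i/(n+1))$ for $1\le i\le n$, so that $a\in\mathcal H$. If $x\in\mathbb R^n$ has distinct entries with ranks $R_1,\dots,R_n$, set
$$
v(x):=(a_{R_1},\dots,a_{R_n})^T/\|a\|\in\mathbb S.
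$$
Applying $v$ to the $j$th column of the data gives $V_j=v(U_j)$. Hence $V=(V_1,\dots,V_D)$ and $T:=V^TV$ are observable. The matrix $T$ is the estimator $\hat\Sigma_G$ of Singh and Póczos, rescaled to have unit diagonal.

### 4.3 Regularization and bias correction

Let $e(u):=v(u)-u$ be the error made by ranking $u\in\mathbb S$. Let $\mathbb E_r$ denote expectation over a uniformly random pair $u,u'\in\mathbb S$ with $\langle u,u'\rangle=r$, and define
$$
h(r):=\mathbb E_r\langle e(u),e(u')\rangle,\qquad -1\le r\le1.
$$
This function depends only on $n$, so it can be tabulated in advance. Given $z\in(0,1]$, put $\theta:=(1-\gamma)^2z/200$ and
$$
\hat\beta:=\Big(1-\frac Dm\Big)\operatorname{tr}\big(T_\theta^{-1}h[T]\big)-D\,h(1).
$$
Our uncorrected and corrected estimators are
$$
\hat I^0_z:=-\tfrac12\big(\log|T_\theta|-b\big),\qquad \hat I_z:=-\tfrac12\big(\log|T_\theta|-b-\hat\beta\big).
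$$
Both depend only on the ranks. The constant $b$ removes the bias already present for Gaussian data, and $\hat\beta$ estimates the further bias due to ranking.

## 5 Upper Bounds on the Error of $\hat I_z$

We compare the estimators with the oracle computed from the same sample. Given $S$, the matrix $U$ is a uniformly rotated copy of a fixed configuration. This makes the ranking error in one column nearly orthogonal to the other columns. As a result, the entries of $T-S$ have size $O(L/n)$, much less than the $n^{-1/2}$ scale of sampling error.

**Proposition 3.** *For every $\Sigma$, $f$ and $z\in(0,1]$, both $\hat I=\hat I^0_z$ and $\hat I=\hat I_z$ satisfy*
$$
\big(\mathbb E(\hat I-\tilde I)^2\big)^{1/2}\le C\Big(\frac{DL}{zn}+\delta_z\Big).
$$

Combining this with Lemma 2 and (2) gives a direct replacement for (1).

**Theorem 4.** *For every $\Sigma$, $f$ and $z\in(0,1]$, both estimators satisfy*
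$$
\mathbb E(\hat I-I)^2\le C\left(\frac{\|\Sigma-I_D\|_F^2}{n}+\frac{D^2(\log\log n)^2}{z^2n^2}+\log^2\frac{|\Sigma_z|}{|\Sigma|}\right).
$$

Since $s\le D^2$, this is never worse than (1), up to the constant. The term of order $1/n$ no longer involves $z$. Some dependence on $\lambda_D(\Sigma)$ must remain for any rank-based estimator (Singh and Póczos, 2017, Proposition 10).

Our main result shows that, after the correction $\hat\beta$, the effect of ranking is negligible next to the oracle's own error.

**Theorem 5.** *If $0<z\le\lambda_D(\Sigma)$, then*
$$
\big(\mathbb E(\hat I_z-\tilde I)^2\big)^{1/2}\le C\,\frac{\log\log n}{z^2n^{1/6}}\;\sigma .
$$

With Lemma 2, this immediately gives the following.

**Corollary 6.** *Suppose $z\le\lambda_D(\Sigma)$ and $z^2n^{1/6}/\log\log n\to\infty$. Then, uniformly in $D$, $\Sigma$ and $f$,*
$$
\mathbb E(\hat I_z-I)^2=\frac{1+o(1)}{2n}\Big(\|\Sigma-I_D\|_F^2+\sum_{j=2}^D\frac{j-1}{n-j}\Big).
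$$
*If also $D\to\infty$, then $(\hat I_z-I)/\sigma\Rightarrow\mathcal N(0,1)$.*

The choice $z=1/\log n$ works whenever $\lambda_D(\Sigma)$ is bounded away from zero, so the bound need not be known. Since $s\le\lambda_1(\Sigma)D$, the MSE is $O(D/n)$ for bounded spectra. This includes the bandable matrices $|\Sigma_{jk}|\le\rho^{|j-k|}$ with $\rho<1/3$ considered by Singh and Póczos.

## 6 Lower Bounds and Minimax Rates

For a set $\mathcal C$ of correlation matrices, let
$$
\mathcal R(\mathcal C):=\inf_{\hat I}\ \sup_{\Sigma\in\mathcal C,\ f}\mathbb E(\hat I-I)^2 .
$$
The infimum is over all estimators, whether or not they are based on ranks.

**Theorem 7.** *Fix $z\in(0,1/2]$. For $0<\bar s\le D^2$,*
$$
\mathcal R\big(\{\lambda_D(\Sigma)\ge z,\ \|\Sigma-I_D\|_F^2\le\bar s\}\big)\asymp\min\Big\{\bar s^2,\ \frac{\bar s}n+\frac{D^2}{n^2}\Big\},
$$
*with constants depending only on $\gamma$ and $z$.*

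The rate $\bar s^2$ is attained by the estimator $0$, and the other rate by $\hat I_z$. Taking $\bar s=D^2$ shows that $D^2/n$ is optimal if only $\lambda_D(\Sigma)\ge z$ is assumed. The hard instances have a strong common factor. Excluding such factors gains a factor of $D$:

**Theorem 8.** *Fix $0<z<1<K$. If $D\to\infty$ and $D/n\to0$, then*
$$
\mathcal R\big(\{zI_D\preceq\Sigma\preceq KI_D\}\big)=(1+o(1))\,\frac{(K-1)(1-z)D}{2n},
$$
*and $\hat I_z$ attains this risk. The lower bound holds whenever $D\to\infty$, with no restriction on $n$.*

Thus, as $n\to\infty$, uniformly consistent estimation over this class is possible if and only if $D/n\to0$.

## 7 Estimating Entropy

Following Singh and Póczos, put $\hat H=\sum_j\hat H_j-\hat I_z$, where $\hat H_j$ estimates $H(X_j)$ from the $j$th column alone.

**Corollary 9.** *Suppose $z\le\lambda_D(\Sigma)$ and each $\hat H_j$ has variance at most $A/n$ and absolute bias at most $B_n$. Then*
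$$
\mathbb E(\hat H-H(X))^2\le C_{\gamma,z,A}\Big(\frac{\lambda_1(\Sigma)D}n+D^2B_n^2\Big).
$$

With $B_n=O(n^{-1/2})$ this recovers their rate $D^2/n$. For bounded spectra it gives the Gaussian rate $D/n$, under the stronger marginal assumption $B_n=O((nD)^{-1/2})$.

## 8 Conclusions and Future Work

When $\lambda_D(\Sigma)$ is bounded below and $D\le\gamma n$, ranks suffice to estimate $I$ as accurately, to first order, as the Gaussian oracle. The optimal dependence on dimension is governed by $\|\Sigma-I_D\|_F^2$.

We do not claim that the powers of $z$, or the exponent $1/6$ in Theorem 5, are optimal. Our upper bounds do not cover $D/n\to1$ or $D\ge n$, where Theorem 8 already rules out consistency. The results are theoretical, and the value of the correction $\hat\beta$ at moderate sample sizes remains to be tested.

## Appendix A: Lemmas

Throughout the Appendix, write
$$
\eta=L/n,\qquad q^2=s+D^2/n,\qquad \hat q=\|S-I_D\|_F,\qquad \omega=S^{-1},\qquad\mu=\|\omega\|\ge1,
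$$
$$
E=V-U,\qquad W=US^{-1},\qquad N_1=U^TE+E^TU,\qquad N_2=E^TE,\qquad N=N_1+N_2=T-S,
$$
and $\Delta=\log|T_\theta|-\log|S|$. Note that $\sigma\asymp q/\sqrt n$ and $D\le\sqrt n\,q$. The columns of $E$ are $E_j=e(U_j)$. The columns of $W$ satisfy $\langle W_j,U_k\rangle=1_{\{j=k\}}$ and $\langle W_j,W_k\rangle=\omega_{jk}$.

For a random scalar, vector or matrix, $\|\cdot\|_{L^p}$ is the $L^p$ norm of its absolute value, Euclidean norm or Frobenius norm. We only need $2\le p\le64$, so constants need not depend on $p$.

**Lemma 10 (Size of the ranking error).** *If $u$ is uniform on $\mathbb S$, then $\|e(u)\|_{L^{2p}}\le C\sqrt\eta$. In particular, $h(1)\le C\eta$.*

**Proof:** Let $G\sim\mathcal N(0,I_n)$ have increasing rearrangement $G_\uparrow$ and empirical measure $\pi_G$. Let $\pi_a$ be the empirical measure of $a$, and let $\pi=\mathcal N(0,1)$. In terms of Wasserstein distance, $\|G_\uparrow-a\|=\sqrt n\,\mathcal W_2(\pi_G,\pi_a)$. Bobkov and Ledoux (2019, Corollary 6.14) prove $\mathbb E\,\mathcal W_2^2(\pi_G,\pi)\le CL/n$. Also
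$$
\mathcal W_2^2(\pi_a,\pi)=\sum_{i=1}^n\int_{(i-1)/n}^{i/n}(\Phi^{-1}(t)-a_i)^2dt\le C/n.
$$
To see this, note that $i/(n+1)$ lies in the $i$th interval and $(\Phi^{-1})'(t)\le C/\min\{t,1-t\}$. So for $1<i<n$ the integrand is at most $C/\min\{i-1,n-i\}^2$. Each of the two end intervals contributes at most $C\int_0^{1/n}\log^2((n+1)t)\,dt\le C/n$.

Hence $\mathbb E\|G_\uparrow-a\|^2\le CL$. Sorting is $1$-Lipschitz, so Gaussian concentration gives $\|G_\uparrow-a\|_{L^{2p}}\le C\sqrt L$.

Let $x$ be the projection of $G$ on $\mathcal H$, and let $y=\|a\|v(G)\in\mathcal H$. Then $u=x/\|x\|$ is uniform on $\mathbb S$, and
$$
\|e(u)\|\le2\|x-y\|/\|y\|\le2\|G_\uparrow-a\|/\|a\|.
$$
Finally, $\|a\|^2\ge cn$. ∎

**Lemma 11 (The latent sample correlation matrix).** *We have $\|\hat q\|_{L^p}\le Cq$. There is a random variable $\nu>0$ with $\|\nu\|_{L^p}\le C$ such that $\lambda_i(S)\ge\lambda_i(\Sigma)/\nu$ for all $i$. The event $\mathcal G=\{\nu\le50/(1-\gamma)^2\}$ satisfies $\mathbb P(\mathcal G^c)\le Ce^{-cn}$.*

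**Proof:** The sample covariance of $Z$ is $\hat\Sigma=\Sigma^{1/2}G^TG\Sigma^{1/2}/m$, with $G$ a standard Gaussian $m\times D$ matrix. Since $|S_{jk}-\hat\Sigma_{jk}|\le|1-(\hat\Sigma_{jj}\hat\Sigma_{kk})^{1/2}|$, we have $\|S_{jk}-\Sigma_{jk}\|_{L^p}\le C/\sqrt n$. This gives the first claim.

The eigenvalue inequalities hold with $\nu=m\max_j\hat\Sigma_{jj}/\lambda_D(G^TG)$, by the min–max principle. Chi-square tails give $\mathbb P(\max_j\hat\Sigma_{jj}>t)\le De^{-cnt}$ for $t\ge3/2$. By Halko, Martinsson and Tropp (2011, Proposition 10.4), for $m-D\ge4$ and $t\ge1$,
$$
\mathbb P\Big(\lambda_D(G^TG)^{-1/2}\ge\frac{e\sqrt m}{n-D}\,t\Big)\le t^{-(n-D)}.
$$
These two tail bounds give the moments of $\nu$. Taking $t=3/2$ and $t=2$, respectively, bounds $\mathbb P(\mathcal G^c)$, since $6e^2<50$. ∎

For $J\subseteq\{1,\dots,D\}$, let $P_J$ project onto the span of $U_J=(U_j)_{j\in J}$, and let $P_J^\perp$ be the complementary projection within $\mathcal H$. When $J$ contains all indices we write $P^\perp$. Call a vector $w$ *rigid* if $w=Uc$ with $c$ a function of $S$. Inner products of rigid vectors are functions of $S$.

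**Lemma 12 (Rotation invariance).** *Given $S$, each $U_j$ is uniform on $\mathbb S$, and $(U_j,U_k)$ is a uniform pair with inner product $S_{jk}$. Let $w,w'$ be rigid. Given $(S,U_J)$, the vector $P_Jw$ is fixed, $P_J^\perp w$ has mean zero, and*
$$
\mathbb E[P_J^\perp w\,(P_J^\perp w')^T\mid S,U_J]=\frac{\langle P_J^\perp w,P_J^\perp w'\rangle}{m-|J|}P_J^\perp,\qquad
\mathbb E[P^\perp\mid S,U_J]=\frac{m-D}{m-|J|}P_J^\perp.\tag{3}
$$
*Moreover,*
$$
\mathbb E\big[|\langle w,E_k\rangle|^p\mid S\big]^{1/p}\le C\big(|\langle w,U_k\rangle|\,\eta+\|w\|\sqrt{\eta/n}\big)\le C\|w\|\eta .\tag{4}
$$
*In particular, $\|N_1\|_{L^p}+\|N\|_{L^p}\le CD\eta$.*

**Proof:** The centered matrix $Z$ is Gaussian with covariance $I_{\mathcal H}\otimes\Sigma$. So the law of $U$ is invariant under orthogonal maps of $\mathcal H$, and these maps preserve $S$. This gives the first sentence.

Given $(S,U_J)$, the law is still invariant under orthogonal maps fixing $U_J$. Thus $P_J^\perp w$ has fixed length and uniform direction in the range of $P_J^\perp$. Both expectations in (3) must be multiples of $P_J^\perp$, and taking traces identifies the multiples.

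For (4), take $J=\{k\}$. As $U_k$ and $V_k$ are unit vectors, $\langle U_k,E_k\rangle=-\|E_k\|^2/2$. Therefore
$$
\langle w,E_k\rangle=-\tfrac12\langle w,U_k\rangle\|E_k\|^2+\langle P_J^\perp w,E_k\rangle .
$$
Given $(S,U_k)$, the last term has $L^p$ norm at most $C\|w\|\|E_k\|/\sqrt n$. Lemma 10 now gives (4). The final claim follows entrywise from (4) and $|\langle E_j,E_k\rangle|\le\|E_j\|\|E_k\|$. ∎

**Lemma 13 (Pairs of ranking errors).**

*(a) If $t\ge1/n$, $|r|\le1-2t$ and $|r'|\le1$, then $|h(r)-h(r')|\le C\eta|r-r'|/t$.*

*(b) $\mathbb E_r\langle e(u),e(u')\rangle^2\le C\eta^2(r^2+1/n)$.*

*(c) The function $g(r):=\mathbb E_r[\langle u'-ru,e(u)\rangle\langle u-ru',e(u')\rangle]$ satisfies $|g(r)|\le C\eta\,n^{-1/2}(r^2+1/n)$.*

**Proof:** We use standard facts about spherical harmonics (Atkinson and Han, 2012, Chapter 2). Let $p_\ell=p_{\ell,m}$ be the Legendre polynomial of degree $\ell$ in dimension $m$, normalized by $p_\ell(1)=1$. For vector- or matrix-valued $\phi,\phi'\in L^2(\mathbb S)$ with harmonic components $\phi_\ell,\phi'_\ell$, the Funk–Hecke formula gives
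$$
\mathbb E_r\langle\phi(u),\phi'(u')\rangle=\sum_{\ell\ge0}\langle\phi_\ell,\phi'_\ell\rangle_{L^2}\,p_\ell(r).\tag{5}
$$
The polynomials satisfy
$$
p_{\ell,m}'=\frac{\ell(\ell+m-2)}{m-1}\,p_{\ell-1,m+2},\qquad r\,p_\ell=\frac{(\ell+m-2)p_{\ell+1}+\ell\,p_{\ell-1}}{2\ell+m-2}.\tag{6}
$$
Laplace's formula states that $p_{\ell,m}(r)=\mathbb E(r+i\sqrt{1-r^2}\,\xi)^\ell$, where $\xi$ is a coordinate of a uniform unit vector in $\mathbb R^{m-1}$. The squared modulus of the base is $1-(1-r^2)(1-\xi^2)\le\min\{1,r^2+\xi^2\}$. Hence
$$
|p_\ell(r)|\le C(r^2+1/n)^k\qquad\text{for }k\in\{1,2\}\text{ and }\ell\ge2k.\tag{7}
$$

The map $e$ is odd and commutes with permutations of coordinates. We will use that a linear map of $\mathcal H$ commuting with all permutations is a multiple of $I_{\mathcal H}$.

(a) Apply Laplace's formula in dimension $m+2$ and put $y=(1-r^2)(1-\xi^2)$. Since $\mathbb E(1-\xi^2)^{-2}\le C$, (6) gives, for all $\ell\ge1$,
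$$
|p_\ell'(r)|\le\mathbb E\Big[\Big(\ell+\frac{\ell^2}{m-1}\Big)e^{-(\ell-1)y/2}\Big]\le C\,\mathbb E\Big[\frac1y+\frac1{ny^2}\Big]\le\frac C{1-r^2}+\frac C{n(1-r^2)^2}.
$$
This is at most $C/t$ for $|r|\le1-t$. By (5), $h$ is a nonnegative combination of the $p_\ell$ with total weight $h(1)\le C\eta$. This proves (a) when $|r-r'|\le t$. Otherwise use $|h|\le h(1)$.

(b) Apply (5) to $\phi=\phi'=ee^T$. This function is even, so only even degrees occur. Its mean is $h(1)I_{\mathcal H}/m$, so degree zero contributes $h(1)^2/m$. By (7), the other degrees contribute at most $C(r^2+1/n)\mathbb E\|e\|^4$.

(c) Put $F(u)=e(u)-\langle e(u),u\rangle u$ and $\phi(u)=F(u)u^T$. Then
$$
g(r)=\mathbb E_r[\langle F(u),u'\rangle\langle F(u'),u\rangle]=\mathbb E_r\langle\phi(u),\phi(u')^T\rangle .
$$
So $|g(r)|\le\sum_\ell\|\phi_\ell\|_{L^2}^2|p_\ell(r)|$ by (5). Only even degrees occur, and their total weight is at most $C\eta$.

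The matrix $\mathbb E[F(u)u^T]$ commutes with permutations and has trace zero, so it vanishes. Thus $\phi_0=0$ and $F_1=0$. Next,
$$
\mathbb E_r\langle\phi(u),\phi(u')\rangle=r\,\mathbb E_r\langle F(u),F(u')\rangle .
$$
Expand both sides by (5); the series converge uniformly. Comparing coefficients of $p_2$ using (6) gives
$$
\|\phi_2\|_{L^2}^2=\frac3{m+4}\|F_3\|_{L^2}^2\le C\eta/n.
$$
Now (7) yields $|g(r)|\le C\eta(r^2+1/n)^2$.

Separately, Cauchy–Schwarz and $F(u)\perp u$ give $|g(r)|\le\mathbb E_r\langle F(u),u'\rangle^2\le C\eta/n$. The geometric mean of the two bounds is (c). ∎

Summing (b) over pairs of columns gives
$$
\mathbb E[\|N_2\|_F^2\mid S]\le C\eta^2(D+\hat q^2).\tag{8}
$$

Let $Q$ be the sum of the coefficients of $t$ and $t^2$ in the Taylor series of $\log|S+tN_1+t^2N_2|$. Explicitly,
$$
\begin{aligned}
Q&=\operatorname{tr}(S^{-1}N)-\tfrac12\operatorname{tr}\big((S^{-1}N_1)^2\big)\\
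&=2\operatorname{tr}(W^TE)+\operatorname{tr}(S^{-1}E^TP^\perp E)-\operatorname{tr}\big((W^TE)^2\big).
\end{aligned}\tag{9}
$$

**Lemma 14 (Expansion of the regularized log-determinant).** *Let $U,V$ be any matrices with $D$ columns in $\mathcal H$, not necessarily of unit length. Define $S,T,E,W,\Delta,Q$ from them as above. If $S\succeq2\theta I_D$, then*
$$
|\Delta-2\operatorname{tr}(W^TE)|\le4\|E\|_F^2/\theta,\qquad|\Delta-Q|\le C\theta^{-3/2}\|E\|\,\|E\|_F^2 .
$$

**Proof:** Suppose $k$ eigenvalues of $T$ are below $\theta$. Mirsky's inequality for singular values gives $k(\sqrt2-1)^2\theta\le\|E\|_F^2$. So $T_\theta-T\succeq0$ has trace at most $k\theta\le6\|E\|_F^2$. By concavity of the log-determinant,
$$
\Delta\le\operatorname{tr}(S^{-1}(T_\theta-S))\le2\operatorname{tr}(W^TE)+7\|E\|_F^2/(2\theta).
$$

For the other direction, $x\mapsto\log\max\{x^2,\theta\}+x^2/\theta$ is even and convex. Its sum over the singular values of $V$ is therefore convex in $V$ (Lewis, 1995). That sum equals $\log|T_\theta|+\|V\|_F^2/\theta$, and its gradient at $V=U$ is $2W+2U/\theta$. Hence $\Delta\ge2\operatorname{tr}(W^TE)-\|E\|_F^2/\theta$. This proves the first bound.

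By (9), $|Q-2\operatorname{tr}(W^TE)|\le\|E\|_F^2/\theta$. So the second bound follows from the first when $\|E\|>\sqrt\theta/5$.

Otherwise put $M_i=S^{-1/2}N_iS^{-1/2}$ and $M=M_1+M_2$. In both the spectral and Frobenius norms, $M_1$ is bounded by $2\theta^{-1/2}$ times the same norm of $E$, and $M_2$ by $\|E\|/\theta$ times it. Thus $\|M\|\le1/2$, so $T\succeq S/2\succeq\theta I_D$ and $\Delta=\log|I_D+M|$. Since $Q=\operatorname{tr}M-\frac12\operatorname{tr}M_1^2$,
$$
|\Delta-Q|\le\|M\|\|M\|_F^2+\|M_1\|_F\|M_2\|_F+\tfrac12\|M_2\|_F^2\le C\theta^{-3/2}\|E\|\|E\|_F^2.\qquad∎
$$

The last lemma is a form of the known spectral gap of the Gaussian Gibbs sampler (see Amit, 1996). We include a short proof.

**Lemma 15 (Efron–Stein inequality over columns).** *Let $Y$ be a square-integrable function of $Z$. For each $j$, let $Y_{-j}$ be a square-integrable function of the columns $Z_{-j}$ other than the $j$th. Then*
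$$
\operatorname{Var}Y\le\frac{\lambda_1(\Sigma)}{\lambda_D(\Sigma)}\sum_{j=1}^D\mathbb E(Y-Y_{-j})^2 .
$$

**Proof:** Write $Z=G\Sigma^{1/2}$ with $G$ standard Gaussian. Let $\pi_j$ project $\mathbb R^D$ onto the line through the $j$th column of $\Sigma^{-1/2}$. Conditioning on $Z_{-j}$ is the same as conditioning on $G(I_D-\pi_j)$. Also
$$
\sum_j\pi_j=\Sigma^{-1/2}\operatorname{diag}\big(1/(\Sigma^{-1})_{jj}\big)\Sigma^{-1/2}\succeq\frac{\lambda_D(\Sigma)}{\lambda_1(\Sigma)}I_D .
$$
Put $\Pi_j=I_n\otimes\pi_j$. Identify the Hermite polynomials of degree $k\ge1$ in $G$ with symmetric $k$-tensors. On these, $\mathrm{Id}-\mathbb E[\,\cdot\mid Z_{-j}]$ acts as
$$
\mathrm{Id}-(\mathrm{Id}-\Pi_j)^{\otimes k}\succeq\Pi_j\otimes\mathrm{Id}^{\otimes(k-1)}.
$$
Summing over $j$ and $k$ gives $\sum_j\mathbb E\operatorname{Var}(Y\mid Z_{-j})\ge(\lambda_D/\lambda_1)\operatorname{Var}Y$. Finally, $\mathbb E\operatorname{Var}(Y\mid Z_{-j})\le\mathbb E(Y-Y_{-j})^2$. ∎

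## Appendix B: Proofs of the Upper Bounds

We have $\hat I_z^0-\tilde I=-\Delta/2$ and $\hat I_z-\tilde I=-(\Delta-\hat\beta)/2$. Two preliminary bounds serve both proofs.

First, $h[T]$ is the average, over uniformly random orthogonal maps $\Gamma$ of $\mathcal H$, of the Gram matrix of the vectors $e(\Gamma V_j)$. It is therefore positive semidefinite with trace $Dh(1)$, and
$$
|\hat\beta|\le Dh(1)/\theta\le CD\eta/z.\tag{10}
$$

Second, $D\log\theta\le\log|T_\theta|\le D\log(1+\theta)$. Lemma 11 gives $0\le-\log|S|\le D\nu+D\log(1/z)+\delta_z$. By Cauchy–Schwarz,
$$
\big\|(|\Delta|+|\hat\beta|)1_{\mathcal G^c}\big\|_{L^2}\le Ce^{-cn}(D/z+\delta_z).\tag{11}
$$

### B.1 Proof of Proposition 3

Let $k$ be the number of eigenvalues of $S$ below $2\theta$. On $\mathcal G$ we have $\lambda_i(S)\ge4\theta\lambda_i(\Sigma)/z$ for all $i$. Hence, on $\mathcal G$,
$$
k\le\#\{i:\lambda_i(\Sigma)<z/2\}\le\delta_z/\log2,\qquad 0\le\log|S_{2\theta}|-\log|S|\le\delta_z .
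$$
Raise the small singular values of $U$ by setting $U'=US^{-1/2}S_{2\theta}^{1/2}$, and let $W'=U'S_{2\theta}^{-1}$. Then
$$
U'^TU'=S_{2\theta},\qquad\|U-U'\|_F^2\le2k\theta,\qquad|\operatorname{tr}(W'^T(U-U'))|\le k.
$$
The first bound of Lemma 14, applied to $U'$ and $V$, now gives
$$
|\Delta|\le2|\operatorname{tr}(W'^TE)|+8\|E\|_F^2/\theta+C\delta_z\qquad\text{on }\mathcal G.
$$
The columns of $W'$ are rigid and have length at most $(2\theta)^{-1/2}$. By (4), the first term has $L^2$ norm at most $CD\eta/\sqrt z$. By Lemma 10, the second has $L^2$ norm at most $CD\eta/z$. Together with (10) and (11), this proves the proposition. ∎

### B.2 Proof of Theorem 5

Here $\delta_z=0$, $\|\mu\|_{L^p}\le C/z$, and $S\succeq2\theta I_D$ on $\mathcal G$. Put $\kappa=Lz^{-2}n^{-1/6}$. We must show $\|\Delta-\hat\beta\|_{L^2}\le C\kappa\sigma$.

If $z\le n^{-1/6}$ or $q\ge Dn^{-1/3}$, then $D\eta/z\le C\kappa\sigma$, and Proposition 3 suffices. We may therefore assume
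$$
\theta\ge1/n\qquad\text{and}\qquad q\le n^{2/3}.\tag{12}
$$
By (11), the contribution of $\mathcal G^c$ is at most $C\kappa\sigma$. Define $\beta=(1-D/m)\operatorname{tr}(S^{-1}h[S])-Dh(1)$, and write
$$
\Delta-\hat\beta=(\Delta-Q)+(Q-\mathbb E[Q\mid S])+(\mathbb E[Q\mid S]-\beta)+(\beta-\hat\beta).
$$
We bound the four terms in turn. Powers of $\mu$ and $\hat q$ are handled by Hölder's inequality and Lemma 11.

**Step 1: The Taylor remainder.** Since $\|E\|^4\le\|N_2\|_F^2$, (8) gives $(\mathbb E\|E\|^4)^{1/4}\le C\eta^{1/2}(D^{1/4}+q^{1/2})$. By Lemmas 14 and 10,
$$
\|(\Delta-Q)1_{\mathcal G}\|_{L^2}\le Cz^{-3/2}\eta^{3/2}D(D^{1/4}+q^{1/2}).
$$
As $D\le\min\{n,\sqrt n\,q\}$, both $D^{5/4}$ and $Dq^{1/2}$ are at most $n^{3/4}q$. The bound is thus at most $Cz^{-3/2}L^{3/2}n^{-1/4}\sigma\le C\kappa\sigma$.

**Step 2: Fluctuations of $Q$.** Since $\mathbb E(Q-\mathbb E[Q\mid S])^2\le\operatorname{Var}Q$, it suffices to show $\operatorname{Var}Q\le C\kappa^2\sigma^2$.

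*Case $D\le n^{1/3}$.* The matrix $N=T-S$ has zero diagonal, so
$$
|\operatorname{tr}(S^{-1}N)|=|\operatorname{tr}((S^{-1}-I_D)N)|\le\mu\hat q\|N\|_F.
$$
The first line of (9) and Lemma 12 give
$$
\|Q\|_{L^2}\le C\Big(\frac{qD\eta}z+\frac{D^2\eta^2}{z^2}\Big)\le\frac C{z^2}\Big(\frac{DL}{\sqrt n}+\frac{DL^2}n\Big)\sigma\le C\kappa\sigma .
$$

*Case $D>n^{1/3}$.* Let $Q_{-j}$ be $Q$ computed without the $j$th column. Let $c_j$ be the $j$th column of $\omega$ divided by $\sqrt{\omega_{jj}}$, and put $w_j=Uc_j$. Then $w_j$ is a rigid unit vector orthogonal to $U_k$ for all $k\ne j$. Also $\|c_j\|^2\le\mu$. Since $\omega_{jj}\ge1$, the matrix $(c_1,\dots,c_D)$ has spectral norm at most $\mu$.

Write $S(t)=S+tN_1+t^2N_2$. Deleting row and column $j$ multiplies its determinant by $(S(t)^{-1})_{jj}$. Expanding the inverse,
$$
(S(t)^{-1})_{jj}=\omega_{jj}\big(1-tx_j+t^2y_j+O(t^3)\big),
$$
where
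$$
x_j=2\langle w_j,Ec_j\rangle,\qquad y_j=\|S^{-1/2}(U^TEc_j+E^Tw_j)\|^2-\|Ec_j\|^2 .
$$
It follows that $Q-Q_{-j}=x_j+x_j^2/2-y_j$. Since $\|S^{-1/2}U^T\|=1$,
$$
|Q-Q_{-j}|\le2|\langle w_j,Ec_j\rangle|+5\|Ec_j\|^2+2\mu\|E^Tw_j\|^2.\tag{13}
$$
We bound the sum over $j$ of the conditional second moments of each term.

For the first term, split $Ec_j=\sqrt{\omega_{jj}}E_j+d_j$, where $d_j$ is a function of $S$ and $(U_k)_{k\ne j}$. Then $\sum_j\|d_j\|^2\le4\mu^2\|E\|_F^2$. Apply (4) to the first part. To the second, apply (3) with $J=\{k:k\ne j\}$, for which $P_Jw_j=0$. This gives
$$
\sum_j\mathbb E[\langle w_j,Ec_j\rangle^2\mid S]\le C\mu D\eta^2+\frac{C\mu^2D\eta}{n-D}\le C\mu^2D\eta^2 .
$$

For the second term,
$$
\sum_j\|Ec_j\|^4=\sum_j(c_j^TN_2c_j)^2\le\mu\sum_j\|N_2c_j\|^2\le\mu^3\|N_2\|_F^2,
$$
and (8) applies.

For the third term, the first inequality in (4) shows that $\|E^Tw_j\|^2=\sum_k\langle w_j,E_k\rangle^2$ has conditional $L^2$ norm at most $C(\eta^2+D\eta/n)\le C\eta$. This term therefore contributes at most $C\mu^2D\eta^2$.

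Altogether, $\sum_j\mathbb E(Q-Q_{-j})^2\le Cz^{-3}\eta^2(D+q^2)$. Since $\lambda_1(\Sigma)\le1+q$, Lemma 15 gives
$$
\operatorname{Var}Q\le Cz^{-4}\eta^2(1+q)(D+q^2).
$$
Now $D\le D^2n^{-1/3}\le n^{2/3}q^2$ and $qD\le\sqrt n\,q^2$. By (12), $(1+q)q^2\le2n^{2/3}q^2$. Hence
$$
\operatorname{Var}Q\le Cz^{-4}L^2n^{-1/3}q^2/n\le C\kappa^2\sigma^2.
$$

**Step 3: The conditional mean of $Q$.** We treat the three terms in the second line of (9).

*First term.* Since $P_{\{j\}}W_j=U_j$, Lemma 12 gives $\mathbb E[\langle W_j,E_j\rangle\mid S]=\mathbb E\langle U_j,E_j\rangle=-h(1)/2$. So the first term has conditional mean exactly $-Dh(1)$.

*Second term.* This is $\sum_{j,k}\omega_{jk}\langle E_j,P^\perp E_k\rangle$. Take $J=\{j,k\}$, allowing $j=k$. Applying (4) to a rigid orthonormal basis of the span of $U_J$ gives $\mathbb E[\|P_JE_j\|^2\mid S]\le C\eta^2$. By (3),
$$
\begin{aligned}
\mathbb E[\langle E_j,P^\perp E_k\rangle\mid S]&=\frac{m-D}{m-|J|}\Big(h(S_{jk})-\mathbb E[\langle P_JE_j,P_JE_k\rangle\mid S]\Big)\\
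&=\Big(1-\frac Dm\Big)h(S_{jk})+O(\eta^2).
\end{aligned}
$$
Since $\sum_{j,k}|\omega_{jk}|\le\mu D^{3/2}$, the second term has conditional mean
$$
(1-D/m)\operatorname{tr}(S^{-1}h[S])+O(\mu\eta^2D^{3/2}).
$$

*Third term.* Up to sign, this is $\sum_{j,k}\langle W_j,E_k\rangle\langle W_k,E_j\rangle$. By (4), the terms with $j=k$ contribute $O(\mu D\eta^2)$. For $j\ne k$, put $r=S_{jk}$ and $J=\{j,k\}$. Then $1-r^2\ge1-|r|\ge1/\mu$, and
$$
P_JW_j=\frac{U_j-rU_k}{1-r^2},\qquad\langle P_J^\perp W_j,P_J^\perp W_k\rangle=\omega_{jk}+\frac r{1-r^2}.
$$
Conditioning first on $(S,U_J)$ and using (3),
$$
\mathbb E[\langle W_j,E_k\rangle\langle W_k,E_j\rangle\mid S]=\frac{g(r)}{(1-r^2)^2}+O\Big(\big(|\omega_{jk}|+\mu|r|\big)\frac\eta n\Big).
$$

Summing over $j,k$ and using Lemma 13(c), we obtain
$$
|\mathbb E[Q\mid S]-\beta|\le C\mu\eta^2D(\sqrt D+\hat q)+C\mu^2\eta n^{-1/2}(\hat q^2+D^2/n).
$$
We have $D(\sqrt D+q)\le2nq$, and $q\le n^{2/3}$ by (12). Therefore
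$$
\|\mathbb E[Q\mid S]-\beta\|_{L^2}\le Cz^{-2}\big(L^2n^{-1/2}+Ln^{-1/3}\big)\sigma\le C\kappa\sigma .
$$

**Step 4: Estimating $\beta$.** Work on $\mathcal G$. Projection onto a convex set containing $S$ gives $\|T_\theta-S\|_F\le\|N\|_F$, so
$$
\|T_\theta^{-1}-S^{-1}\|_F\le\|N\|_F/\theta^2.
$$
Both $S$ and $T$ have unit diagonal, and $|S_{jk}|\le1-2\theta$ for $j\ne k$. Lemma 13(a) and (12) give $\|h[T]-h[S]\|_F\le C\eta\|N\|_F/\theta$. Also $h[S]=\mathbb E[N_2\mid S]$, so $\|h[S]\|_F\le C\eta(\sqrt D+\hat q)$ by (8). Hence
$$
|\hat\beta-\beta|\le\|T_\theta^{-1}-S^{-1}\|_F\|h[S]\|_F+\frac{\sqrt D}\theta\|h[T]-h[S]\|_F\le\frac{C\eta}{\theta^2}(\sqrt D+\hat q)\|N\|_F .
$$
By Lemma 12,
$$
\|(\hat\beta-\beta)1_{\mathcal G}\|_{L^2}\le Cz^{-2}\eta^2D(\sqrt D+q)\le Cz^{-2}L^2n^{-1/2}\sigma\le C\kappa\sigma .
$$
The four steps together prove the theorem. ∎

## Appendix C: Proofs of the Minimax Results

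Every nonsingular Gaussian distribution is nonparanormal, with $\Sigma$ its correlation matrix. All the lower bounds use Gaussian submodels.

### C.1 Proof of Theorem 7

**Upper bound.** Theorem 5 and Lemma 2 give risk at most $C_{\gamma,z}(\bar s/n+D^2/n^2)$. Since $\operatorname{tr}\Sigma=D$,
$$
I=\frac12\sum_j(\lambda_j-1-\log\lambda_j)\le\frac12\sum_j\frac{(\lambda_j-1)^2}{\lambda_j}\le\frac s{2z}.\tag{14}
$$
So the estimator $0$ has risk at most $\bar s^2/(4z^2)$.

For the lower bound we use Le Cam's lemma in the following form. Suppose $I$ is constant on each of two families of distributions, and the two values differ by $d$. If a mixture of the sample laws from one family is within total variation $1/2$ of a mixture from the other, then the minimax risk is at least $cd^2$.

**A common factor.** Suppose $\bar s\ge1/n$. Consider covariance matrices $I_D+t\mathbf 1\mathbf 1^T$ with $0\le t\le1$. The corresponding correlation matrix has $\lambda_D=1/(1+t)\ge1/2$ and $s\le D^2t^2$. Its mutual information satisfies
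$$
I(t)=\tfrac12\big[D\log(1+t)-\log(1+Dt)\big],\qquad I'(t)=\frac{D(D-1)t}{2(1+t)(1+Dt)} .
$$
Take
$$
t_0=\frac{\sqrt{\bar s}}{2D},\qquad t_1=t_0+\frac{1+Dt_0}{4D\sqrt n}.
$$
Then $t_1\le2t_0\le1$, so both distributions are in the class. The two covariance matrices differ in just one eigenvalue, by the factor $1+x$ with $x=1/(4\sqrt n)$. The Kullback–Leibler divergence between the samples is $\frac n2(x-\log(1+x))\le1/64$. On the other hand,
$$
I(t_1)-I(t_0)\ge(t_1-t_0)\frac{D(D-1)t_0}{8(1+Dt_0)}\ge\frac1{128}\sqrt{\bar s/n}.
$$
Pinsker's inequality and Le Cam's lemma give risk at least $c\bar s/n$.

**A weak factor with random signs.** For any $\bar s$, we use the prior of Cai and Ma (2013). Define $\alpha>0$ by $\alpha^2D^2=\frac14\min\{\bar s,D/n\}$. For $\xi\in\{\pm1\}^D$, let $A_\xi=\alpha(\xi\xi^T-I_D)$.

Each $I_D+A_\xi$ is a correlation matrix with spectrum in $[1/2,3/2]$ and $s=\alpha^2D(D-1)\le\bar s$. By the identity in (14), these matrices share one value $I\ge c\min\{\bar s,D/n\}$.

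Let $\chi^2$ be the divergence of the uniform mixture of their sample laws from the sample law under $I_D$. Gaussian integration gives
$$
1+\chi^2=\mathbb E_{\xi,\xi'}|I_D-A_\xi A_{\xi'}|^{-n/2},
$$
with $\xi,\xi'$ independent and uniform. Put $t=\langle\xi,\xi'\rangle$ and $x=\alpha^2(D-1)\le1/2$. Splitting off a plane containing $\xi$ and $\xi'$,
$$
|I_D-A_\xi A_{\xi'}|=(1-\alpha^2)^{D-2}\big[(1+x)^2-\alpha^2t^2\big]\ge(1-x)(1+x)^2(1-\alpha^2t^2)\ge1-\alpha^2t^2 .
$$
Here $\alpha^2t^2\le1/4$ and $n\alpha^2D\le1/4$. As $t$ is a sum of $D$ independent signs,
$$
1+\chi^2\le\mathbb Ee^{n\alpha^2t^2}\le(1-2n\alpha^2D)^{-1/2}\le\sqrt2 .
$$
The total variation distance is below $1/2$, so the risk is at least $c\min\{\bar s,D/n\}^2$.

If $\bar s\le D/n$, the second construction gives $c\bar s^2$. Otherwise both constructions apply, and together they give $c(\bar s/n+D^2/n^2)$. ∎

### C.2 Proof of Theorem 8

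**Upper bound.** Summing $(K-\lambda_j)(\lambda_j-z)\ge0$ and using $\operatorname{tr}\Sigma=D$ gives $s\le(K-1)(1-z)D$. Corollary 6 gives the claimed bound, since $D^2/n^2=o(D/n)$.

**Lower bound.** Choose rationals $z',K'$ with $z<z'<1<K'<K$. For a suitable integer $k$, there is a list of $k$ numbers from $\{z',K'\}$ with mean $1$. By the Schur–Horn theorem, this list is the spectrum of a $k\times k$ correlation matrix $\Sigma_0$. It satisfies
$$
\|\Sigma_0-I_k\|_F^2=k(K'-1)(1-z').
$$

Let the data consist of $B=\lfloor D/k\rfloor$ independent blocks with common law $\mathcal N(0,\Lambda)$, padded with independent standard normal coordinates. For all covariance matrices $\Lambda$ in a fixed neighborhood of $\Sigma_0$, this distribution lies in the class. The experiment is equivalent to observing $nB$ i.i.d. draws from $\mathcal N(0,\Lambda)$. The target is $I=B\,\iota(\Lambda)$, where
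$$
\iota(\Lambda)=\tfrac12\Big(\sum_j\log\Lambda_{jj}-\log|\Lambda|\Big).
$$

This is a regular parametric model of fixed dimension. The efficient influence function of $\iota$ at $\Sigma_0$ is $\frac12x^T(I_k-\Sigma_0^{-1})x$, whose variance is $\frac12\|\Sigma_0-I_k\|_F^2$. By the local asymptotic minimax theorem (van der Vaart, 1998, Theorem 8.11), the minimax MSE for $\iota$ is at least $1-o(1)$ times this variance divided by $nB$, as $nB\to\infty$. Therefore, as $D\to\infty$,
$$
\mathcal R\ge(1-o(1))\,B^2\,\frac{k(K'-1)(1-z')}{2nB}=(1-o(1))\frac{(K'-1)(1-z')D}{2n}.
$$
Letting $z'\downarrow z$ and $K'\uparrow K$ completes the proof. ∎

## Appendix D: Proof of Corollary 9

Each $\hat H_j$ is a function of the standard Gaussian vector $Z_j$. Let $\phi_{j,\ell}$ be the degree-$\ell$ Hermite component of that function. Mehler's formula gives
$$
\operatorname{Var}\sum_j\hat H_j=\sum_{\ell\ge1}\sum_{j,k}\Sigma_{jk}^\ell\,\langle\phi_{j,\ell},\phi_{k,\ell}\rangle_{L^2}.
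$$
Apply the Schur product theorem to $\lambda_1(\Sigma)I_D-\Sigma$ and the matrix $(\Sigma_{jk}^{\ell-1})_{j,k}$. It shows that $(\Sigma_{jk}^\ell)_{j,k}\preceq\lambda_1(\Sigma)I_D$. The variance is therefore at most $\lambda_1(\Sigma)DA/n$, and the squared bias of $\sum_j\hat H_j$ is at most $D^2B_n^2$.

Finally, Theorem 5, Lemma 2 and $s\le\lambda_1(\Sigma)D$ give $\mathbb E(\hat I_z-I)^2\le C_{\gamma,z}\lambda_1(\Sigma)D/n$. Combining these bounds proves the corollary. ∎
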